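\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}

\title{The maximal rank of tensors with three slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximal rank of an $n\times n\times 3$ tensor is
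$7n/4+O(1)$, over any algebraically closed field of characteristic
other than $3$. The previous upper bound was $2n-1$. We attach to the
tensor a vector bundle on a plane cubic, and we obtain short
decompositions from its subsheaves of large degree.
\end{abstract}

\noindent\textbf{Keywords}
\textit{Tensor rank, bilinear complexity, vector bundles on elliptic curves}

\section{Introduction}

The rank of a three-way tensor counts the multiplications that a
bilinear algorithm needs in order to evaluate a family of bilinear
forms. How large it can be in a given format is one of the oldest
questions on the subject~\cite{Gr78,Ja79,AS79,AL80,SMS10,BT15,BM26};
see~\cite{BCS97,BFZ19} for background.

For generic tensors, much can be learned from dimension counts and
tangent spaces~\cite{St83}. However, rank is not semicontinuous, and
special tensors may need more terms than generic ones. With two
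slices, Kronecker's normal form allows one to examine all tensors. With
three slices, the classification problem is wild, and the leading term
of the maximal rank has remained unknown. In this paper, we determine
it.

\paragraph{The problem and the main result}
Let $\K$ be an algebraically closed field. We view an $m\times n\times
3$ tensor as a bilinear map $T:A\times B\to V$, with $A,B,V$ of
respective dimensions $m,n,3$. Its rank $R(T)$ is the least number of
terms in an expression $T(a,b)=\sum_i\alpha_i(a)\beta_i(b)v_i$, with
$\alpha_i\in A^*$, $\beta_i\in B^*$ and $v_i\in V$.

\begin{example}\label{ex:running}
Take $m=n=4$ and a basis $v_1,v_2,v_3$ of $V$. The tensor with matrix
\[
\begin{pmatrix}
v_3&0&v_1&v_2\\ 0&v_3&0&v_1\\ 0&0&v_3&0\\ 0&0&0&v_3
\end{pmatrix}
\]
has rank $7$, whereas a generic tensor of this format has rank $6$.
\end{example}

Our main result says that the ratio $7/4$ seen here is the worst
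possible one, up to an additive constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$\K$ be an algebraically closed field of characteristic other than
$3$, and let $n\ge1$. Then
\begin{itemize}
\item every $n\times n\times3$ tensor over $\K$ has rank at most $7n/4+C$;
\item some $n\times n\times3$ tensor over $\K$ has rank at least
  $\lfloor 7n/4\rfloor$.
\end{itemize}
\end{theorem}

\begin{remark}
Over $\mathbb C$, the generic rank in this format is
$3n/2+O(1)$~\cite{St83}. The ratio of maximal to generic rank thus
tends to $7/6$ for three slices, to be compared with $3/2$ for two
slices.
\end{remark}

The new statement is the upper bound. It requires no assumption on the
tensor; in particular, all linear combinations of its slices may be
singular. We did not try to optimize $C$. The next paragraphs describe
earlier work.

\paragraph{Two and three slices}
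Grigoriev~\cite{Gr78} and J\'aJ\'a~\cite{Ja79} computed the rank of an
arbitrary pencil; the maximum in format $n\times n\times2$ is $\lfloor
3n/2\rfloor$. For three slices, Atkinson and Stephens~\cite{AS79}
proved in 1979 the upper bound $2n$, by writing the tensor as the sum
of a diagonal tensor and a diagonalizable pencil. They also stated the
bound $2n-1$, for which Sumi, Miyazaki and Sakata~\cite{SMS10} supplied
a proof. We know of no later improvement. In the other direction, the
lower bound in Theorem~\ref{thm:main} follows from the substitution
method, applied as in the work of Alexeev, Forbes and
Tsimerman~\cite{AFT11}.

\paragraph{General formats}
Blekherman and Teitler~\cite{BT15} showed that the maximal rank is at
most twice the generic rank, which gives about $3n$ here. Recently,
Buczy\'nski and Micha{\l}ek~\cite{BM26} proved that maximal and generic
ranks have the same leading term when all three dimensions grow in
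fixed proportions. By the lower bound above, this fails in our
situation.

\paragraph{Extensions and secant spaces}
Given an extension of vector bundles on a curve, an elementary
transformation of the quotient lifts to the extension when the
extension class lies on a suitable secant space. This goes back to
Lange and Narasimhan~\cite{LN83}, and was developed in higher rank by
Choe and Hitching~\cite{CH10}. Our Lemma~\ref{lem:lift} is an instance
of this principle.

\paragraph{Our contribution}
We look for decompositions whose vectors $v_i$ lie on a smooth cubic
$E\subset\PP(V)$. The tensor defines an extension $\cE$ of
$B\otimes\cO_E(1)$ by $A^*\otimes\cO_E$. A map $G\to\cE$, with $G$ of
rank $n$ and degree $5n/4$, gives a decomposition with $7n/4$ terms,
provided that $G\to B\otimes\cO_E(1)$ is injective with reduced
cokernel. Nonzero maps exist by Riemann--Roch; the difficulty is the
nondegeneracy condition.

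We first show that it is enough to bound the kernels of
$G\to B\otimes\cO_E(1)$ on the fibres by a constant. We then build $G$
in three parts, adapted to the Harder--Narasimhan filtration of $\cE$.
This succeeds when all slices have rank at least about $n/2$. The
remaining tensors are handled by simpler bounds.

\paragraph{Leitfaden}
Section~\ref{sec:pencils} contains the bounds that follow from the
theory of pencils, including the lower bound. In
Section~\ref{sec:bundles}, we recall the structure of bundles on a
cubic and study generic maps from line bundles.
Section~\ref{sec:tensor} introduces $\cE$ and shows how to turn maps to
$\cE$ into decompositions. In Section~\ref{sec:generic}, we take the
cubic to be generic and build the first part of $G$. The other two
parts are built in Section~\ref{sec:main}, which ends with the proof of
Theorem~\ref{thm:main}.

\paragraph{Notation}
\begin{itemize}
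\item The constants in $O(\,)$ are absolute. We write $u\lesssim v$, or
  $v\gtrsim u$, for $u\le v+O(1)$.
\item $\PP(V)$ is the plane of lines in $V$. For nonzero $\ell\in V^*$,
  the bilinear form $T_\ell=\ell\circ T$ is a \emph{slice} of $T$. The
  least rank of a slice is written $\rho$.
\item Elements of $A$ and $B$ are called \emph{rows} and
  \emph{columns}. A \emph{null row} is a nonzero $a$ with $T(a,B)=0$;
  null columns are defined similarly. We call $T$ \emph{concise} if it
  has neither. Exchanging $A$ and $B$ gives the \emph{transpose} of $T$.
\item For $p\in\PP(V)$, we set $A_p=\{a\mid T(a,B)\subset p\}$ and
  $B_p=\{b\mid T(A,b)\subset p\}$; their elements are \emph{thin} at
  $p$. If $T$ is concise and $p\ne p'$, then $A_p\cap A_{p'}=0$ and
  $B_p\cap B_{p'}=0$.
\item We set $\sigma_A=\max_p\dim A_p$ and $\sigma_B=\max_p\dim B_p$,
  for $p$ in $\PP(V)$, and $\sigma=\max(\sigma_A,\sigma_B)$.
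\end{itemize}

\section{Bounds from matrix pencils}\label{sec:pencils}

In this section, $T$ has format $n\times n\times3$. We use the
following two results of~\cite{Gr78,Ja79}; see
also~\cite[Chapter~19]{BCS97}.
\begin{itemize}
\item[${\sf P}_1.$] For $m\le m'\le2m$, the maximal rank in format
  $m\times m'\times2$ is $m+\lfloor m'/2\rfloor$.
\item[${\sf P}_2.$] An $n\times n$ pencil whose determinant is not
  identically zero has rank $n+k$, where $k$ is the largest number of
  Jordan blocks of size at least $2$ that share an eigenvalue in $\PP^1$.
\end{itemize}
Given a basis $v_1,v_2,v_3$ of $V$, we write $T=Xv_1+Yv_2+Zv_3$.

\subsection{The lower bound}

Recall the substitution method~\cite{AFT11}: if $k$ layers of a tensor
along one axis are linearly independent, one can delete them and add
suitable combinations of them to the other layers, in such a way that
the rank drops by at least $k$.

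\begin{proposition}\label{prop:lower}
There is an $n\times n\times3$ tensor of rank at least $\lfloor7n/4\rfloor$.
\end{proposition}
\begin{proof}
We may assume $n\ge2$; set $m=\lfloor n/2\rfloor$. Let $Z$ be the
identity matrix, and let $(X,Y)$ be a pencil of maximal rank supported
in the top right $m\times(n-m)$ block. We eliminate by substitution the
last $n-m$ rows, then the first $m$ columns. These layers only involve
$Z$, so the pencil in the top right block is unchanged. By ${\sf P}_1$,
we get $R(T)\ge n+m+\lfloor(n-m)/2\rfloor=\lfloor7n/4\rfloor$.
\end{proof}

\subsection{Tensors with a slice of low rank}

Choose the basis of $V$ so that $Y$ has rank $\rho$. Applying
${\sf P}_1$ to $(X,Z)$ gives
\begin{equation}\label{eq:rho}
R(T)\le\rho+3n/2 .
\end{equation}
In Example~\ref{ex:running}, we have $\rho=1$ and this is an equality.
The next bound refines the splitting used in~\cite{AS79}. It is better
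than~\eqref{eq:rho} when there are few thin rows and columns.

\begin{proposition}\label{prop:line}
If $\rho+\sigma<n$, then $R(T)\le n+\rho+\sigma+2$.
\end{proposition}
\begin{proof}
Set $k=n-\rho-\sigma-1$. The union of the spaces $A_p$, for $p$ on the
line spanned by $v_1$ and $v_3$, is a cone of dimension at most
$\sigma+1$ in the left kernel of $Y$. Hence this kernel has a subspace
$A_0$ of dimension $k$ that meets the cone only at $0$. Choose $B_0$ in
the right kernel of $Y$ in the same way. Let $M$ be a generic bilinear
form on $A/A_0\times B/B_0$, and write
\[
T=(Yv_2+Mv_3)+(Xv_1+(Z-M)v_3).
\]
The first pencil has size $n-k$ and $M^{-1}Y$ is diagonalizable, so its
rank is $n-k$. We prove that the second one has rank at most $n+1$.

Fix $\lambda\in\K$, and take $M$ such that $Z-\lambda X-M$ has maximal
rank. Suppose that this form has nonzero left and right kernel vectors
$a$ and $b$. By the choice of $A_0$ and $B_0$, we have $a\notin A_0$ and
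$b\notin B_0$. We can thus add to $M$ a form of rank one that is nonzero
at $(a,b)$, and this increases the rank, a contradiction. Hence
$\det(Z-\lambda X-M)$ is a nonzero polynomial in the entries of $M$. It
has degree at most one in each entry, so it is squarefree. The forms $M$
that give corank at least $2$ are singular points of its zero set, so
they have codimension at least $2$. As a result, for generic $M$, the
pencil has nonzero determinant, and $Z-\lambda X-M$ has corank at most
$1$ for all $\lambda$.

The left and right kernels of $X$ inject into $A/A_0$ and $B/B_0$. For
generic $M$, the form $Z-M$ thus pairs them nondegenerately, which means
that the eigenvalue $\lambda=\infty$ is semisimple. We conclude by
${\sf P}_2$.
\end{proof}

\section{Vector bundles on a smooth cubic}\label{sec:bundles}

In this section, $E$ is any smooth plane cubic. We first review the
classification of bundles on $E$, then describe the behaviour of
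generic maps from line bundles.

\subsection{Basic facts}

A coherent sheaf $F$ has \emph{type} $(r,d)$ if it has rank $r$ and
degree $d$; its \emph{excess} is $\exc F=d-r$. We write $F|_p$ for its
fibre at $p$, $\K(p)$ for the skyscraper sheaf of length one at $p$, and
$\hom$ for $\dim\Hom$. Serre duality and Riemann--Roch read
\begin{equation}\label{eq:RR}
\begin{gathered}
\dim\Ext^1(F,G)=\hom(G,F),\\
\hom(F,G)-\hom(G,F)=\rk F\deg G-\rk G\deg F .
\end{gathered}
\end{equation}
We also use the following facts, valid in any characteristic;
see~\cite{At57,HP05}.
\begin{itemize}
\item A coherent sheaf $F$ is the direct sum of its torsion and of
  semistable bundles with distinct slopes $d/r$. We call these the
  \emph{pieces} of $F$, and their slopes the \emph{slopes} of $F$. For
  a bundle $F$, the sums $F^{>\mu}$ and $F^{\ge\mu}$ of the pieces with
  the indicated slopes are canonical subbundles.
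\item For semistable $F$ and $G$, $\Hom(F,G)$ is zero if $F$ has the
  larger slope. By~\eqref{eq:RR}, it is nonzero if $G$ has the larger
  slope.
\item Stable bundles of type $(r,d)$ exist if and only if $r$ and $d$
  are coprime. The determinant then puts them in bijection with the
  line bundles of degree $d$.
\item A semistable bundle is a direct sum of indecomposable ones. Each
  of them is an iterated self-extension of a stable bundle, and is
  determined by that bundle and by its own rank.
\end{itemize}
In particular, all slopes of $F$ exceed an integer $e$ if and only if
$\Hom(F,L)=0$ for all line bundles $L$ of degree $e$.

\subsection{Generic maps from line bundles}

\begin{lemma}\label{lem:span}
Let $\cF$ be a coherent sheaf whose slopes exceed an integer $e$. The
maps $\varphi:L\to\cF$, with $L$ a variable line bundle of degree $e$,
form an irreducible family. For every $p\in E$, their images span
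$\cF|_p$.
\end{lemma}
\begin{proof}
Since $\Ext^1(L,\cF)=0$, these maps form a vector bundle over
$\mathrm{Pic}^e(E)$. Suppose that they all factor through the kernel
$\cF'$ of a surjection $\cF\to\K(p)$. By~\eqref{eq:RR}, we get
$\Hom(\cF',L)\ne0$ for all $L$. Pieces of slope at least $e$ have
nonzero maps to only finitely many $L$, so $\cF'$ has a quotient bundle
$\cF'/\cF''$ of type $(r,d)$ with $r\geq 1$ and $d\le er-1$. Then
$\cF/\cF''$ modulo its torsion is a quotient of $\cF$ of slope at most
$e$, a contradiction.
\end{proof}

We need statements that hold at all points of $E$ at once. The next
lemma provides them, at the cost of a bounded loss. All families of
subspaces in this paper are given by linear algebra, so they depend
constructibly on their parameters.

\begin{lemma}\label{lem:generic}
Let $\cF$ and $e$ be as above, and let $\varphi_i:L_i\to\cF$, for
$i=1,\dots,k$, be generic maps from line bundles of degree $e$. Let
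$\eta$ range over a variety of dimension $c$.
\begin{enumerate}
\item Consider a family of points $p_\eta$, linear maps
  $\pi_\eta:\cF|_{p_\eta}\to Q_\eta$ and subspaces $U_\eta\subset
  Q_\eta$. For all $\eta$, the sum of $U_\eta$ and of the images of the
  $\pi_\eta\varphi_i$ has dimension at least
  \[\min\bigl(\dim(U_\eta+\im\pi_\eta),\ \dim U_\eta+k-c\bigr).\]
\item Consider a family of bundles $D_\eta$, with $\hom(L,D_\eta)=1$
  for all $L$ of degree $e$. For all $\eta$, the maps $\cF\to D_\eta$
  that vanish on all $\varphi_i$ form a space of dimension at most
  $\max(0,\hom(\cF,D_\eta)-k+c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\eta$, and add the images to $U_\eta$ one at a time. Say that step
$i$ \emph{stalls} if the current sum does not contain $\im\pi_\eta$, but
contains the image of $\pi_\eta\varphi_i$. Once
$\varphi_1,\dots,\varphi_{i-1}$ are given, this is a proper closed
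condition on $\varphi_i$, by Lemma~\ref{lem:span}. The tuples with at
least $c+1$ stalls thus have codimension at least $c+1$. Letting $\eta$
vary, we see that a generic tuple has at most $c$ stalls for every
$\eta$, which proves the first item.

For the second item, apply the same argument to the linear forms
$\psi\mapsto\psi\varphi_i$ on $\Hom(\cF,D_\eta)$. By
Lemma~\ref{lem:span}, forms of this kind span the dual space.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\cF$ be a bundle with positive slopes, and let $\tau$ be the
maximum of $\hom(\cF,L)$ over line bundles of degree $1$. Let
$U_p\subset\cF|_p$, for $p\in E$, be a family of subspaces of
codimension at most $q$, with $q\le\rk\cF$. There exist a bundle $F$ and
a map $F\to\cF$ such that
\begin{itemize}
\item $F$ has slopes in $[0,1]$, $\rk F\le q+2$ and $\exc F\ge-\tau-1$;
\item for all $p$, the map $F|_p\to\cF|_p/U_p$ is onto;
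\item if $\tau\le q$, no nonzero map from $\cF$ to a line bundle of
  degree $1$ vanishes on $F$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F_0\to\cF$ be the sum of $\min(\tau,q)+1$ generic maps from line
bundles of degree $0$. By Lemma~\ref{lem:generic} with $c=1$, the map
$F_0\to\cF$ has the third property, and the cokernel of
$F_0|_p\to\cF|_p/U_p$ has dimension at most $q-\min(\tau,q)$. If
$\tau\ge q$, we take $F=F_0$.

Otherwise, $\rk F_0\le\rk\cF$, and the same lemma at a single point
shows that $F_0\to\cF$ is injective. The slopes of $\cF/F_0$ exceed $1$.
Let $F_1\to\cF/F_0$ be the sum of $q-\tau+1$ generic maps from line
bundles of degree $1$, and let $F$ be the fibre product of $F_1$ and
$\cF$ over $\cF/F_0$. This is an extension of $F_1$ by $F_0$, whence the
first property. The second one follows from Lemma~\ref{lem:generic}
again.
\end{proof}

\section{The bundle of a tensor}\label{sec:tensor}

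Let now $T$ have format $m\times n\times3$, and let $E\subset\PP(V)$ be
a smooth cubic. We set
\[
\tau_A=\max_{p\in E}\dim A_p,\qquad \tau_B=\max_{p\in E}\dim B_p .
\]

\subsection{Definition and first properties}

We have $H^0(\cO(1))=V^*$, so that $H^1(\cO(-1))\simeq V$ by Serre
duality.

\begin{definition}
The \emph{bundle of $T$} is the extension
\[
0\to A^*\otimes\cO\to\cE\to B\otimes\cO(1)\to0
\]
with class $T\in A^*\otimes B^*\otimes V\simeq
\Ext^1(B\otimes\cO(1),A^*\otimes\cO)$.
\end{definition}

It has type $(m+n,3n)$, and the bundle of the transpose of $T$ is
$\cE^\vee(1)$. On fibres, we omit the twist and write $\cE|_p\to B$.

\begin{lemma}\label{lem:lift}
Let $G\to\cE$ be such that $G\to B\otimes\cO(1)$ is injective, with
cokernel $\K(p_1)\oplus\cdots\oplus\K(p_r)$ for points $p_i$ that need
not be distinct. Then $R(T)\le r=2n-\exc G$.
\end{lemma}
\begin{proof}
The class $T$ vanishes in $\Ext^1(G,A^*\otimes\cO)$, so it comes from
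$\bigoplus_iA^*\otimes\Ext^1(\K(p_i),\cO)$. The map
$B\otimes\cO(1)\to\K(p_i)$ is the product of some $\beta_i\in B^*$ and
of evaluation at $p_i$. The induced map $\Ext^1(\K(p_i),\cO)\to V$ is
dual to evaluation $V^*\to\K(p_i)$, so its image is the line $p_i$.
Hence $T=\sum_i\alpha_i\otimes\beta_i\otimes v_i$, with $v_i\in p_i$.
Finally, $r=3n-\deg G$ and $\rk G=n$.
\end{proof}

For a line bundle $L$ of positive degree, the long exact sequence
identifies $\Hom(L,\cE)$ with the kernel of the map
\begin{equation}\label{eq:hom}
B\otimes H^0(L^{-1}(1))\to\bigl(A\otimes H^0(L)\bigr)^*,\qquad
b\otimes f\mapsto\bigl(a\otimes f'\mapsto T_{ff'}(a,b)\bigr).
\end{equation}
Taking $L$ of degree $3$, we see that the slopes of $\cE$ are less than
$3$ if $T$ has no null column. By transposition, they are positive if
$T$ has no null row. Any line bundle of degree $2$ has the form
$\cO(1)(-p)$, for a unique $p\in E$, and we get in the same way
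\begin{equation}\label{eq:thin}
\Hom(\cO(1)(-p),\cE)=B_p,\qquad\Hom(\cE,\cO(p))=A_p .
\end{equation}

\begin{example}
For $m=n=1$, a nonzero tensor is a vector spanning a point $p$. If
$p\notin E$, then $\cE$ is stable of type $(2,3)$. If $p\in E$, then
$\cE\simeq\cO(1)(-p)\oplus\cO(p)$, and the first summand gives the
decomposition with one term.
\end{example}

Line bundles of degree $1$ detect the ranks of the slices.

\begin{lemma}\label{lem:slice}
Suppose that $m=n$. For $L$ of degree $1$ and $p\in E$, let
$I_{L,p}\subset B$ be the space of values at $p$ of the maps
$L\to\cE^{>1}$. Then $\dim I_{L,p}\ge\rho$.
\end{lemma}
\begin{proof}
Write $L=\cO(p')$, and choose a basis $\ell_1,\ell_2$ of
$H^0(\cO(1)(-p'))$ such that, as sections of this bundle, $\ell_2$
vanishes at $p$ and $\ell_1$ does not. By~\eqref{eq:hom}, a map
$L\to\cE$ is a pair $(b_1,b_2)$ with
$T_{\ell_1}(\cdot,b_1)+T_{\ell_2}(\cdot,b_2)=0$; its value at $p$ is
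$b_1$. A vector $b_1$ occurs if and only if $T_{\ell_1}(a,b_1)=0$ for
all $a$ in the left kernel of $T_{\ell_2}$. On that kernel, the map
$a\mapsto T_{\ell_1}(a,\cdot)$ has kernel $A_{p'}$. The values $b_1$
thus form a space of dimension $\rk T_{\ell_2}+\dim A_{p'}$.

Let $P$ be the piece of slope $1$ of $\cE$. The codimension of
$\Hom(L,\cE^{>1})$ in $\Hom(L,\cE)$ is $\hom(L,P)=\hom(P,L)$, which is at
most $\dim A_{p'}$ by~\eqref{eq:thin}.
\end{proof}

\subsection{From maps to decompositions}

The assumptions of Lemma~\ref{lem:lift} are hard to check directly. The
following proposition replaces them by a bound on kernels, and allows
$G$ to have any rank.

\begin{proposition}\label{prop:complete}
Suppose that $T$ has no null row. Let $b_1,\dots,b_y$ be independent
columns, thin at points $p_1,\dots,p_y$ of $E$, and set $\bar
B=B/\langle b_1,\dots,b_y\rangle$. Let $G$ be a bundle with slopes at
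most $3$, and let $G\to\cE$ be such that for all $p$, the kernel of
$G|_p\to\bar B$ has dimension at most $c$. Then
\[
R(T)\le 2n-y-\exc G+\tau_A+6c+13 .
\]
\end{proposition}
\begin{proof}
Let $U_p\subset\cE|_p$ be the preimage of the image of $G|_p$ in $\bar
B$. Its codimension is at most $q=\min(n-y,\,n-y-\rk G+c)$. Let
$F\to\cE$ be given by Lemma~\ref{lem:cover}, where $\tau=\tau_A$
by~\eqref{eq:thin}, and set $\cG=G\oplus F$. The map $\cG\to\bar
B\otimes\cO(1)$ is onto, and its kernel $\cG_0$ is a subbundle of rank
$k\le c+2$. Besides, $\deg\cG\ge n-y+\exc G-\tau_A-1$.

Let $H$ be a line bundle of degree $6$, and let $\psi:\cG\to
H^{\oplus k}$ be generic. Since $\Ext^1(\cG,H(-2p))=0$, the first-order
jet of $\psi|_{\cG_0}$ at a given point $p$ can be prescribed
arbitrarily. Among such jets, those whose determinant vanishes to order
at least $2$ have codimension $2$. Hence $\det(\psi|_{\cG_0})$ has only
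simple zeros, and these avoid $p_1,\dots,p_y$.

Set $G'=\ker\psi$, so that $\deg G'\ge\deg\cG-6k$. The map $G'\to\bar
B\otimes\cO(1)$ is injective, and its cokernel $\psi(\cG)/\psi(\cG_0)$
has length at most one at every point, and zero at the $p_i$.
By~\eqref{eq:thin}, each $b_i$ gives a map $\cO(1)(-p_i)\to\cE$. The
direct sum of these $y$ line bundles and of $G'$ satisfies the
assumptions of Lemma~\ref{lem:lift}, so $R(T)\le3n-2y-\deg G'$.
\end{proof}

As a first application, we handle tensors with many thin columns, at
points that need not lie on $E$.

\begin{corollary}\label{cor:thin}
If $m=n$ and $T$ has $y$ independent thin columns, then
\[
R(T)\lesssim\max(2n-y+\tau_A,\ 2n-\rho,\ n+y).
\]
\end{corollary}
\begin{proof}
Let $B'$ be spanned by $n-y$ generic vectors, and let $T'$ be the
restriction of $T$ to $A\times B'$. Since $B'$ is a complement of the
thin columns, $R(T)\le y+R(T')$.

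Consider the pairs $(p,[a])\in E\times\PP(A)$ for which the map
$T(a,\cdot):B\to V/p$ has rank $k\in\{1,2\}$. For $k=1$, the row $a$ is
in the kernel of a slice, so these pairs form a set of dimension
$\lesssim n-\rho$. For $k=2$, the dimension is at most $n$. Requiring
$a$ to be thin at $p$ for $T'$ imposes $k(n-y)$ conditions on the
vectors spanning $B'$. It follows that
\[
\tau_A(T')\lesssim\max(\tau_A,\ y-\rho,\ 2y-n).
\]
After factoring out the null rows of $T'$,
Proposition~\ref{prop:complete} with $G=0$ and no thin column gives
$R(T')\lesssim2(n-y)+\tau_A(T')$.
\end{proof}

\section{The generic cubic}\label{sec:generic}

From now on, $T$ is concise of format $n\times n\times3$, and $\K$ has
characteristic other than $3$. Let $\Bbbk$ be the function field of the
space $\PP^9$ of cubics, and let $E$ be the generic cubic, defined over
$\Bbbk$. We work over an algebraic closure $\bar\Bbbk$; by the
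Nullstellensatz, this does not change $R(T)$. Since $\cE$ is defined
over $\Bbbk$, the subbundles $\cE^{>\mu}$ and $\cE^{\ge\mu}$ are
invariant under $\mathrm{Aut}(\bar\Bbbk/\Bbbk)$.

\subsection{Conjugate points}

\begin{lemma}\label{lem:orbit}
Every point of $E$ has at least three conjugates over $\Bbbk$,
counting itself. The same holds for every isomorphism class of bundles
of degree $2$ or $4$.
\end{lemma}
\begin{proof}
The universal cubic in $\PP^9\times\PP^2$ is a projective bundle over
$\PP^2$, so its Picard group is generated by the two hyperplane classes.
These have degrees $0$ and $3$ on $E$. Hence $3$ divides the degree of
every closed point of $E$ over $\Bbbk$. By our assumption on the
characteristic, it also divides its separable degree. For the second
claim, the determinant of the bundle is $\cO(1)(\mp p)$, for a unique
point $p$.
\end{proof}

\begin{lemma}\label{lem:fibre}
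Let $W$ be an invariant subbundle of $\cE$. For every $p\in E$, the
image of $W|_p\to B$ has dimension at least $(\deg W)/3$.
\end{lemma}
\begin{proof}
Let $W'\subset B\otimes\cO(1)$ be the image of $W$, and let $k$ be its
rank. The kernel of $W\to W'$ lies in $A^*\otimes\cO$, so its degree is
at most $0$, and $\deg W'\ge\deg W$. The saturation of $W'$ has degree
at most $3k$. Hence the torsion of $(B\otimes\cO(1))/W'$ has length at
most $3k-\deg W$. By Lemma~\ref{lem:orbit}, at most one third of this
length lies at $p$. The rank of $W|_p\to B$ is therefore at least
$k-(3k-\deg W)/3$.
\end{proof}

\subsection{Numerical invariants}

To a piece of $\cE$ of type $(r,d)$, with $3/2<d/r<2$, we attach the
numbers
\[
s=(2d-3r)/3,\qquad\omega=(7d-12r)/3 .
\]
They satisfy $r=7s-2\omega$, $d/3=4s-\omega$, $s>0$ and $\omega<2s$.
Moreover, $\omega\ge0$ if and only if $d/r\ge12/7$.

\begin{definition}
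We let $s^+$ and $\Omega^+$ be the sums of $s$ and of $\max(\omega,0)$
over these pieces. With $(r,d)$ the type of $\cE^{\ge2}$, we set
$h^+=r-d/3$ and $w^+=d-2r$. Finally, $\tau^+=\tau_B$. The numbers
$s^-,\Omega^-,h^-,w^-$ and $\tau^-=\tau_A$ are defined in the same way
from the transpose of $T$, that is, from $\cE^\vee(1)$.
\end{definition}

All these numbers are nonnegative, and $\Omega^\pm\le2s^\pm$. The bundle
$\cE^{\ge2}$ has rank $3h^++w^+$ and degree $3(2h^++w^+)$. Because $\cE$
has type $(2n,3n)$, the numbers $2d-3r$ add up to zero over its pieces,
so we can define
\[
S=s^++h^++w^+=s^-+h^-+w^- .
\]
Adding up the ranks of the pieces gives
\begin{equation}\label{eq:ranks}
r^++r^-\le2n,\qquad\text{with}\quad
r^\pm=7s^\pm-2\Omega^\pm+3h^\pm+w^\pm .
\end{equation}

Let $P=\cE^{\ge2}/\cE^{>2}$, let $P_0$ be the sum of its line subbundles
of degree $2$, and let $\delta$ be the maximum of $\hom(L,P/P_0)$ over
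line bundles $L$ of degree $2$.

\begin{lemma}\label{lem:tau}
We have $\tau^++\delta\le h^+$. In particular, $\tau^+\le h^+$, and by
transposition $\tau^-\le h^-$.
\end{lemma}
\begin{proof}
For $L=\cO(1)(-p)$, we have $\hom(L,\cE^{>2})=w^+$. A nonzero map
$L\to\cE^{>2}$ does not vanish at $p$, since the slopes of $\cE$ are
less than $3$, but its value in $B$ at $p$ is zero. By
Lemma~\ref{lem:fibre}, we get $w^+\le\rk\cE^{>2}-(\deg\cE^{>2})/3$.

The bundle $P_0$ is a direct sum of line bundles, and
by~\eqref{eq:thin} the largest multiplicity in it is $\tau^+-w^+$. By
Lemma~\ref{lem:orbit}, this maximum is reached by three nonisomorphic
line bundles, and so is $\delta$. Hence $\rk P\ge3(\tau^+-w^+)+3\delta$.
Since $P$ contributes $(\rk P)/3$ to $h^+$, the claim follows.
\end{proof}

\subsection{The pieces of large slope}

We now build the first part of our bundle, from $W=\cE^{\ge12/7}$. Let
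$s_1$ be the sum of the numbers $s$ over the pieces with slope in
$[12/7,2)$, so that $\Omega^+\le2s_1$, and set
\begin{equation}\label{eq:tz}
t=(\deg W)/3=4s_1-\Omega^++2h^++w^+,\qquad
z=2s_1+h^++w^++\tau^+ .
\end{equation}
Note that $z\le t$. Informally, the next proposition saves $z$ terms and
uses $t$ columns.

\begin{proposition}\label{prop:large}
There exist independent columns $b_1,\dots,b_y$, thin at points of $E$,
a bundle $G^+$ with slopes less than $2$ and a map $G^+\to\cE$, such
that $G^+|_p\to\bar B=B/\langle b_1,\dots,b_y\rangle$ is injective for
all $p$, and
\[
y+\rk G^+\le t+1,\qquad y+\exc G^+\ge z-3 .
\]
\end{proposition}
\begin{proof}
If $\sum_{p\in E}B_p$ has dimension at least $t$, we take $y=\lceil
t\rceil$ and $G^+=0$. Otherwise, let $b_1,\dots,b_y$ be a basis of this
space made of columns that are thin at points of $E$, and set
$u=\lceil t\rceil-y$.

Let $\Sigma\subset\cE^{\ge2}$ be the preimage of $P_0$. Since
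$\Sigma\simeq\cE^{>2}\oplus P_0$, Lemma~\ref{lem:span} shows that it is
generated by images of line bundles of degree $2$.
By~\eqref{eq:thin}, it maps to zero in $\bar B\otimes\cO(1)$. The bundle
$\bar W=W/\Sigma$ has slopes in $[12/7,2]$; let $(\bar r,\bar d)$ be its
type. By Lemma~\ref{lem:fibre}, the kernel $\Gamma_p$ of $\bar
W|_p\to\bar B$ has dimension at most $q=\bar r-u$. A nonzero map
$\cO(1)(-p)\to\bar W$ vanishes nowhere, and its value at $p$ lies in
$\Gamma_p$; hence $\delta\le q$. At one point $p$, we enlarge $\Gamma_p$
to have dimension exactly $q$.

Apply Lemma~\ref{lem:cover} to $\bar W^\vee(1)$, with $U_p$ the
annihilator of $\Gamma_p$ and $\tau=\delta$. Dualizing, we obtain a map
$\bar W\to F^\vee(1)$ that is injective on every $\Gamma_p$. Its kernel
$G^+$ is a subbundle of rank at most $\bar r-q=u$, and $G^+|_p\to\bar B$
is injective for all $p$. By the third item of that lemma, no line
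bundle of degree $2$ has a nonzero map to $G^+$, so the slopes of $G^+$
are less than $2$. Thus $\Ext^1(G^+,\Sigma)=0$, and $G^+\to\bar W$ lifts
to $W$.

It remains to estimate the excess. The slopes of $F^\vee(1)$ are at
least $2$, so its quotients have nonnegative excess. Any of its
subsheaves thus has excess at most $\exc F^\vee(1)=\rk F-\exc F\le
q+\delta+3$. This gives
\[
y+\exc G^+\ge y+\bar d-\bar r-q-\delta-3\ge(\bar d-2\bar r)+t-\delta-3 .
\]
A piece of slope in $[12/7,2)$ has $d-2r=\omega-2s$, so that $\bar
d-2\bar r=\Omega^+-2s_1$. We conclude by~\eqref{eq:tz} and
Lemma~\ref{lem:tau}.
\end{proof}

\section{The main construction}\label{sec:main}

We keep the assumptions and notation of the previous section. The
following proposition is the main step; its proof occupies the next
three subsections.

\begin{proposition}\label{prop:cubic}
If $\rho\ge n/2-|\tau_A-\tau_B|$, then $R(T)\lesssim7n/4$.
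\end{proposition}

Set $\Theta^\pm=\Omega^\pm+3\tau^\pm$. The statement is invariant under
transposition, so we assume $\Theta^+\ge\Theta^-$. We fix
$b_1,\dots,b_y$, $\bar B$ and $G^+$ as in Proposition~\ref{prop:large}.

\subsection{Choosing the parameters}

We will use about $\kappa$ line bundles of degree $1$, followed by one
bundle of rank about $N_0$ and excess about $x_0$, where
\[
\kappa=s^-+\Omega^-,\qquad N_0=n-h^--t-\kappa,\qquad
x_0=n/4+\tau^--z .
\]
We also set $\eps_0=N_0-3x_0$ and $\nu=4s^+-\Omega^++2h^++w^+$. Note
that $\kappa\le3s^-$ and $\nu\le(\deg\cE^{>3/2})/3$.

\begin{lemma}\label{lem:num}
The following inequalities hold:
\[
\rho-t\ge2x_0,\qquad \eps_0\ge0,\qquad
3s^--\kappa\le x_0+\tfrac32\eps_0,\qquad \nu-t\ge x_0-\eps_0 .
\]
\end{lemma}
\begin{proof}
From~\eqref{eq:tz} and $\Omega^+\le2s_1$, we get
\begin{align*}
2z-t&=\Omega^++w^++2\tau^+,\\
3z-t&\ge2\Omega^++h^++2w^++3\tau^+,\\
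7z-3t&\ge4\Omega^++h^++4w^++7\tau^+ .
\end{align*}
Below, we also use~\eqref{eq:ranks}, $\Omega^-\le2s^-$ and $\tau^-\le h^-$.

First inequality: the assumption on $\rho$ gives
\[
\rho-t-2x_0\ge\Omega^++2(\tau^+-\tau^-)-|\tau^+-\tau^-| .
\]
This is nonnegative if $\tau^+\ge\tau^-$. Otherwise, it equals
$\Theta^+-3\tau^-$, which is nonnegative as well.

Second inequality: we have
\[
\eps_0\ge\bigl(\tfrac18r^++3z-t\bigr)
-\bigl(h^-+\kappa+3\tau^--\tfrac18r^-\bigr).
\]
The first bracket is at least
$\frac78s^++\frac74\Omega^++\frac{11}8h^++\frac{17}8w^++3\tau^+
\ge\frac58S+\Theta^+$. The second one is at most
$\frac18s^-+\frac54\Omega^-+\frac58h^-+3\tau^-\le\frac58S+\Theta^-$.

Third inequality: we have
\[
2x_0+3\eps_0-2(3s^--\kappa)\ge
\bigl(\tfrac58r^++7z-3t\bigr)
-\bigl(6s^-+\kappa+3h^-+7\tau^--\tfrac58r^-\bigr).
\]
The first bracket is at least
$\frac{35}8s^++\frac{11}4\Omega^++\frac{23}8h^++\frac{37}8w^++7\tau^+
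\ge\frac{21}8S+\frac94\Theta^+$. The second one is at most
$\frac{21}8s^-+\frac94\Omega^-+\frac98h^-+7\tau^-
\le\frac{21}8S+\frac94\Theta^-$.

Fourth inequality: we have
\[
\nu-t-x_0+\eps_0=(4s^++\Omega^++2h^++3w^++4\tau^+)
-(s^-+\Omega^-+h^-+4\tau^-).
\]
The first bracket is at least $2S+\Theta^+$, and the second one is at
most $2S+\Theta^-$.
\end{proof}

We now pass to integers, by setting
\[
\kappa'=\lceil\kappa\rceil+1,\qquad N=\lfloor N_0\rfloor-3,\qquad
x=\lfloor x_0\rfloor-4,\qquad\eps=N-3x .
\]
These differ from $\kappa,N_0,x_0,\eps_0$ by $O(1)$, and they satisfy
\begin{equation}\label{eq:room}
\eps\ge6,\qquad N+\kappa'+\rk G^+\le n-h^--y .
\end{equation}
If $x\le0$, then $z-\tau_A\gtrsim n/4$, and
Proposition~\ref{prop:cubic} follows by applying
Proposition~\ref{prop:complete} to $G^+$. We thus assume $x\ge1$.

\subsection{Raising the small slopes}

Write $\cE'=\cE^{>1}$. The cokernel of $\cE'|_p\to B$ is also that of
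$A^*\to(\cE/\cE')|_p$, so it is dual to the kernel of
$(\cE^\vee(1))^{\ge2}|_p\to A$. By Lemma~\ref{lem:fibre}, it has
dimension at most $h^-$. In view of~\eqref{eq:room}, the image of
$\cE'|_p$ in $\bar B$ has dimension at least $N+\kappa'+\rk G^+$.

Let $\Lambda\to\cE'$ be the sum of $\kappa'$ generic maps from line
bundles of degree $1$. By Lemma~\ref{lem:generic}, this map is injective
(take a single point and $c=0$), and the kernel of
$(G^+\oplus\Lambda)|_p\to\bar B$ has dimension at most $1$ for all $p$
(take $c=1$). Let $Q_p$ be the cokernel of the latter map, and let
$\cF=\cE'/\Lambda$, a sheaf that may have torsion. There are natural
maps $\cF|_p\to Q_p$.

\begin{lemma}\label{lem:images}
For all $p\in E$ and all $L$ of degree $1$, the images in $Q_p$ of
$\cF|_p$, $I_{L,p}$ and $\cE^{>3/2}|_p$ have respective dimensions
$\ge N$, $\gtrsim2x$ and $\gtrsim x-\eps$.
\end{lemma}
\begin{proof}
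Passing from $\bar B$ to $Q_p$ lowers dimensions by at most
$\kappa'+\rk G^+$, which proves the first bound. Let $U$ be the image in
$\bar B$ of one of the other two spaces. Its dimension is at least
$\rho-y$, resp.\ $\nu-y$, by Lemmas~\ref{lem:slice} and~\ref{lem:fibre}.
By Lemma~\ref{lem:generic} with $c\le2$, the sum of $U$ and of the image
of $\Lambda|_p$ has dimension at least $\min(N+\kappa'+\rk G^+,\dim
U+\kappa'-2)$. The image of $U$ in $Q_p$ thus has dimension at least
$\min(N,\rho-t-3)$, resp.\ $\min(N,\nu-t-3)$. We conclude by
Lemma~\ref{lem:num} and $N\ge3x$.
\end{proof}

Call $3d-4r$ the \emph{weight} of a bundle of type $(r,d)$. Let $\Delta$
be the sum of $3r-2d$ over the pieces of $\cF$ of slope less than $3/2$.

\begin{lemma}\label{lem:slopes}
The slopes of $\cF$ exceed $4/3$, and $\Delta\lesssim x+\frac32\eps$. If
$D$ is stable of weight $\gamma$, with slope in $(4/3,3/2)$, then
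$\hom(\cF,D)\le\gamma\Delta$.
\end{lemma}
\begin{proof}
A piece of $\cE$ of type $(r,d)$, with $1<d/r<3/2$, corresponds to a
piece of $\cE^\vee(1)$ of type $(r,3r-d)$, for which $3s=3r-2d$ and
$s+\omega=4r-3d$.

Let $D$ be stable of type $(3,4)$. A piece of $\cE'$ of slope less than
$4/3$ contributes $s+\omega$ to $\hom(\cE',D)$. By
Lemma~\ref{lem:orbit}, the piece of slope $4/3$ contributes at most
$r/9=s$. Hence $\hom(\cE',D)\le\kappa$. The second item of
Lemma~\ref{lem:generic}, with $c=1$, gives $\Hom(\cF,D)=0$ for all such
$D$. This proves the first claim.

Let next $D$ be a fixed stable bundle of type $(2,3)$ that is not a
stable factor of the piece of slope $3/2$ of $\cE$. Then
$\hom(\cE',D)=3s^-$. The same lemma, with $c=0$, gives
$\Delta\le\hom(\cF,D)\le3s^--\kappa$, and we apply Lemma~\ref{lem:num}.

For the last claim, let $D$ have type $(k,d')$, and consider a stable
factor $F$ of a piece of $\cF$, of type $(r,d)$. If $F$ has the smaller
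slope, then
\[
\hom(F,D)=rd'-dk=(3r-2d)\gamma-(3d-4r)(3k-2d')\le(3r-2d)\gamma .
\]
If the slopes agree, $\hom(F,D)\le1\le(3r-2d)\gamma$. Otherwise,
$\hom(F,D)=0$. It remains to sum over all factors $F$.
\end{proof}

\subsection{A generic map from a bundle of large rank}

Let $G$ be a bundle of type $(N,N+x)$ which is a direct sum of pairwise
nonisomorphic stable bundles of the same slope. Since $\eps>0$, this
slope is less than $4/3$. Let $\PP(G)$ be the variety of pairs $(p,g)$,
with $g$ a line in $G|_p$; it has dimension $N$. We write $e(p,g)$ for
the rank of the map $\Hom(G,\cF)\to Q_p$ given by evaluation at a
generator of $g$.

\begin{lemma}\label{lem:strata}
The variety $\PP(G)$ is a finite union of constructible sets $\mathcal
Z$, such that $\dim\mathcal Z\lesssim e(p,g)$ for all $(p,g)$ in
$\mathcal Z$.
\end{lemma}
\begin{proof}
Given $(p,g)$, let $G'\supset G$ be the bundle such that $G'/G=\K(p)$
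and $g$ is the kernel of $G|_p\to G'|_p$. Evaluation at $g$ gives an
exact sequence $0\to G'^\vee\to G^\vee\to\K(p)\to0$. Tensoring it with a
coherent sheaf $\mathcal H$ and using~\eqref{eq:RR}, we see that
\begin{equation}\label{eq:coker}
\dim\operatorname{coker}\bigl(\Hom(G,\mathcal H)\to\mathcal H|_p\bigr)
\le\hom(\mathcal H,G').
\end{equation}
Let $F'=G'^{>4/3}$. By Lemma~\ref{lem:slopes},
$\hom(\cF,G')=\hom(\cF,F')$. On the set where $F'=0$, we thus have
$e(p,g)\ge N$, as required. We partition the other pairs according to
the types of the stable factors of $F'$.

\medskip\noindent\emph{Dimension of the strata.}
Let $F'\ne0$ have type $(k,d')$ and weight $\gamma$. It is not contained
in $G$, so $F=F'\cap G$ has type $(k,d'-1)$. Since $F$ has slope less
than $4/3$, we get $\gamma\in\{1,2\}$. Every stable factor of $F'$ has
positive weight, so there are at most two of them, and $F'$ moves in
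finitely many families of dimension at most $2$.

The pair $(p,g)$ is determined by $F'$, by a surjection $F'\to\K(p)$
with kernel $F$, and by an embedding $F\to G$. The first two choices
depend on at most $k+2$ parameters. If $F$ embeds in $G$, then
$\hom(G,F)\le k$, because the summands of $G$ are stable and pairwise
nonisomorphic. Hence $\hom(F,G)\le k(N+x)-(d'-1)N+k$. Using $N=3x+\eps$
and $3d'=4k+\gamma$, we find that the stratum $\mathcal Z$ satisfies
\begin{equation}\label{eq:dim}
\dim\mathcal Z\lesssim(3-\gamma)x-\frac{k+\gamma-3}3\,\eps+2k .
\end{equation}
Since $\eps\ge6$, the right-hand side does not increase with $k$.

\medskip\noindent\emph{Rank of the evaluation maps.}
A stable factor of $F'$ with slope at least $3/2$ has type $(1,2)$ and
weight $2$, or type $(2,3)$ and weight $1$. We call the other factors
\emph{mild}. A mild factor has rank at least $5$ if its weight is $1$,
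and at least $7$ if its weight is $2$. There are three situations.
\begin{itemize}
\item All factors are mild. By~\eqref{eq:coker} and
  Lemmas~\ref{lem:images} and~\ref{lem:slopes}, we have
  $e(p,g)\ge N-\gamma\Delta$.
\item There are two factors of type $(2,3)$. Then
  $\Hom(\cE^{>3/2},G')=0$, so by~\eqref{eq:coker} the maps
  $G\to\cE^{>3/2}$ take all possible values at $g$.
  Lemma~\ref{lem:images} gives $e(p,g)\gtrsim x-\eps$.
\item Exactly one factor is not mild. It is then the subbundle
  $D'=G'^{\ge3/2}$. Set $D=D'\cap G$. We have $G/D\simeq G'/D'$, so $D$
  is a subbundle of $G$, and $D'/D\simeq G'/G$, so $g\subset D|_p$. The
  type of $D$ is $(1,1)$ or $(2,2)$.

  We claim that the values at $g$ of the maps $D\to\cE'$, projected to
  $B$, include some $I_{L,p}$. This is clear if $D$ has rank one.
  Otherwise, since its slopes are less than $4/3$, $D$ is semistable, so
  there is an exact sequence $0\to L_1\to D\to L_2\to0$ with $L_1,L_2$ of
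  degree $1$. If $g\ne L_1|_p$, we use the maps that factor through
  $L_2$. If $g=L_1|_p$, we use that all maps $L_1\to\cE'$ extend to $D$,
  as $\Ext^1(L_2,\cE')=0$. This proves the claim.

  The image of $\Hom(G,\cF)\to\Hom(D,\cF)$ has codimension at most
  $\hom(\cF,G'/D')$. This number is zero if $F'=D'$. Otherwise, $F'/D'$
  is mild of weight $1$, and it is at most $\Delta$. By
  Lemma~\ref{lem:images}, we get $e(p,g)\gtrsim2x$, resp.\
  $e(p,g)\gtrsim2x-\Delta$.
\end{itemize}
The table below collects these bounds, where we substitute $N=3x+\eps$
and $\Delta\lesssim x+\frac32\eps$, together with those given
by~\eqref{eq:dim}.
\[
\begin{array}{l|c|c|c|c}
\text{factors of }F'&\gamma&k&\dim\mathcal Z\lesssim&e(p,g)\gtrsim\\ \hline
\text{all mild}&1&\ge5&2x-\eps&2x-\eps/2\\
\text{all mild}&2&\ge7&x-2\eps&x-2\eps\\
(2,3),\ (2,3)&2&4&x-\eps&x-\eps\\
(1,2)&2&1&x&2x\\
(2,3)&1&2&2x&2x\\
(2,3),\ \text{mild}&2&\ge7&x-2\eps&x-3\eps/2
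\end{array}
\]
In every row, the last entry is at least as large as the previous one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
Consider the triples $(\varphi,p,g)$ in $\Hom(G,\cF)\times\PP(G)$ such
that $\varphi(g)$ vanishes in $Q_p$. By Lemma~\ref{lem:strata}, they
form a set of dimension $\lesssim\hom(G,\cF)$. For generic $\varphi$,
the fibre of this set thus has dimension $O(1)$. In particular, the
kernel of $G|_p\to Q_p$ has dimension $O(1)$ for all $p$.

Let $\tilde G$ be the fibre product of $G$ and $\cE'$ over $\cF$. It is
an extension of $G$ by $\Lambda$, so it is a bundle of excess $x$, with
slopes less than $4/3$. The kernel of $(G^+\oplus\tilde G)|_p\to\bar B$
has dimension $O(1)$ for all $p$. Propositions~\ref{prop:complete}
and~\ref{prop:large} now give
\[
R(T)\lesssim2n-z-x+\tau_A\lesssim2n-z-x_0+\tau^-=7n/4 .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

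The lower bound is Proposition~\ref{prop:lower}. For the upper bound, we
may assume that $T$ is concise. Indeed, in suitable bases, $T$ consists
of a concise block surrounded by zeros. Replacing these zeros by generic
entries makes it concise, and does not decrease its rank.

Let $E$ be the generic cubic. By Lemma~\ref{lem:orbit}, each of $\tau_A$
and $\tau_B$ is reached at three or more points of $E$. Since the spaces
$A_p$ meet pairwise in zero, and so do the spaces $B_p$, we deduce that
$\tau_A,\tau_B\le n/2$. For the same reason, $T$ has $\sigma_B+\tau_B$
independent thin columns and $\sigma_A+\tau_A$ independent thin rows.

If $\rho\le n/4$, we conclude by~\eqref{eq:rho}, so we assume
$\rho>n/4$. If $\sigma_B+\tau_B\ge n/4+\tau_A$, we apply
Corollary~\ref{cor:thin} with $y=\lceil n/4\rceil+\tau_A$; all three
terms in the maximum are then $\lesssim7n/4$. The case
$\sigma_A+\tau_A\ge n/4+\tau_B$ follows by transposition. We are left
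with tensors for which
\[
\sigma<n/4+|\tau_A-\tau_B| .
\]
If $\rho<n/2-|\tau_A-\tau_B|$, then $\rho+\sigma<3n/4$, and
Proposition~\ref{prop:line} gives $R(T)\le7n/4+2$. Otherwise,
Proposition~\ref{prop:cubic} applies. Theorem~\ref{thm:main} is
proved.\qed

\section{Conclusion}

Theorem~\ref{thm:main} leaves the additive constant open. The maximal
rank equals $\lfloor7n/4\rfloor$ for $n\le4$ over $\mathbb C$, by the
bound $2n-1$, and we know of no tensor that exceeds this value for
larger $n$. Our arguments lose a bounded number of terms at several
places, so they do not decide this point.

The assumption on the characteristic is used only in
Lemma~\ref{lem:orbit}. The results of Section~\ref{sec:tensor} up to
Proposition~\ref{prop:complete} are not specific to square formats,
except for Lemma~\ref{lem:slice}, and it would be interesting to carry
out the rest of the analysis in format $m\times n\times3$.

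\end{document}
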